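\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}/2}
\newcommand{\uu}{(\!(u)\!)}
\newcommand{\xx}{[\![x_1,\ldots,x_n]\!]}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cI}{\mathcal{I}_f}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cfd}{\mathcal{C}_{\rm fd}}
\newcommand{\MF}{{\mathscr{M\!F}(f)}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\End}{End}
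\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\allowdisplaybreaks

\title{Matrix factorizations, higher residues and Gaussian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Shklyarov, the canonical pairing on the periodic cyclic homology of the category of matrix factorizations of an isolated singularity is proportional to Kyoji Saito's higher residue pairing. We give a short proof in which both pairings are computed by the same Gaussian integral. The computation also yields the constant of proportionality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The higher residue pairing}
In the early 1980s Kyoji Saito introduced the higher residue pairings \cite{Sa}, which serve as the polarization in his theory of primitive forms. Let $f$ be a holomorphic function germ on $(\C^n,0)$ which vanishes at the origin and has an isolated critical point there. Write $\widehat\Omega$ for the differential forms with coefficients in $\C\xx$. The complex $(\widehat\Omega\uu,\,ud-df)$ has cohomology in degree $n$ only, and we denote this cohomology by $\cH_f$. Saito's pairings are assembled into one map
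\[
K_f:\cH_f\times\cH_f\to\C\uu,
\]
sesquilinear with respect to $u\mapsto-u$. Its leading term is the Grothendieck residue: for function germs $\xi_1,\xi_2$ and $d\underline{x}=dx_1\wedge\ldots\wedge dx_n$,
\begin{equation}\label{lead}
K_f(\xi_1d\underline{x},\,\xi_2d\underline{x})=\frac{u^n}{(2\pi i)^n}\oint\frac{\xi_1\xi_2\,d\underline{x}}{\partial_1f\cdots\partial_nf}+O(u^{n+1}).
\end{equation}
We will work with the construction of $K_f$ given by C.~Li, S.~Li and K.~Saito \cite{LLS}, in terms of integrals of compactly supported forms. It is the one described in \cite[Section 1.1]{Shk}, and we state it in Section \ref{compact}.

\subsection{The canonical pairing and the main theorem}
Let $\Cfd$ be the dg category of $\ZZ$-graded complexes of vector spaces whose cohomology has finite dimension. The inclusion of the object $\C$ identifies its periodic cyclic homology $\HP_*(\Cfd)$ with $\C\uu$. If the morphism complexes of a dg category $\cD$ belong to $\Cfd$, the functor $\Hom$ and the K\"unneth map give
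\begin{equation}\label{can}
\HP_*(\cD)\otimes\HP_*(\cD^{\rm op})\to\HP_*(\cD\otimes\cD^{\rm op})\to\HP_*(\Cfd)=\C\uu.
\end{equation}
Reversal of chains identifies $\HP_*(\cD)$ antilinearly with $\HP_*(\cD^{\rm op})$ and turns (\ref{can}) into the {\it canonical pairing} $K_\cD$ on $\HP_*(\cD)$.

We are interested in the category $\MF$ of matrix factorizations of $f$ over $\C\xx$. A formula of E.~Segal \cite{Seg}, recalled in Section \ref{setup}, defines an isomorphism $I_f:\HP_*(\MF)\to\cH_f$ (see \cite{Shk2}). The purpose of this paper is to give a direct proof of

\begin{theorem}\label{main}
For all $\alpha,\beta\in\HP_*(\MF)$,
\[
K_f(I_f\alpha,\,I_f\beta)=(-1)^{\frac{n(n+1)}2}\,u^n\,K_\MF(\alpha,\beta).
\]
\end{theorem}

With an unspecified constant in place of the sign, this is the main theorem of D.~Shklyarov's paper \cite{Shk}. He extends the canonical pairing over the unfolding space of $f$, proves that it is flat, matches the categorical and geometric Gauss--Manin connections, and applies M.~Saito's uniqueness theorem \cite{MSa}. The sign was conjectured in \cite{Shk} and established by M.~Brown and M.~Walker \cite{BW}, who compare the two pairings modulo $u$ using local cohomology. H.~Kim and T.~Kim \cite{KK1} extended that comparison to all orders in $u$; their key step is a reduction to one variable followed by a recursive construction of cyclic chains. In \cite{KK2} they give a second argument, based on the Chern character of the diagonal as in the work of A.~Polishchuk and A.~Vaintrob \cite{PV}, and they identify their local cohomology pairing with $K_f$ through the uniqueness theorem.

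\subsection{On the proof}
To evaluate $K_f$ one has to replace a holomorphic form by a cohomologous form concentrated at the critical point. Our main observation is that for the forms produced by Segal's map this can be done by a closed formula which does not involve $u$.

On the standard generator of $\MF$, multiplication by $x_i$ is null-homotopic by means of an operator $\theta_i$. We introduce new variables $y_i$, to be thought of as $\bar x_i$, and replace the de Rham differential in Segal's formula by the flat superconnection $d_x+\sum y_i\theta_i$. The result is a chain map $\cJ$ whose values carry the Gaussian factor $e^{-x\cdot y}$ and which restricts to Segal's map at $y=0$. The theorem follows from three facts.
\begin{itemize}
\item The Gaussian integral computes $K_f$ (Proposition \ref{gauss}). This is Cauchy's formula.
\item For complexes, that is, factorizations of $0$, the Gaussian integral of $\cJ$ computes the last map in (\ref{can}) (Proposition \ref{trace}). This comes down to the vanishing of $\int\bar x^ke^{-|x|^2}$ for $k\neq0$.
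\item $\cJ$ is multiplicative (Proposition \ref{product}). This is the triangulation of a product of simplices.
\end{itemize}
We use no deformations, Gauss--Manin connections, uniqueness theorems, local cohomology or homological smoothness. The only results we quote are those needed to define the two sides of the theorem: the construction of $K_f$, the K\"unneth map and Morita invariance for cyclic homology, and T.~Dyckerhoff's description of $\MF$ by a dg algebra \cite{Dyck}.

The ingredients have the following origins. The idea of factoring the canonical pairing through complexes supported at the origin, and of testing the trace on an exterior algebra, is due to Brown and Walker \cite{BW}. The map $\cJ$ is a variant of the Jaffe--Lesniewski--Osterwalder character \cite{JLO}, and Propositions \ref{chain} and \ref{product} are proved by the usual manipulations with it \cite{GS,U}; for matrix factorizations with ordinary connections such a formula appears in \cite{CKK}. Localizing a Chern character by a Gaussian goes back to Quillen and Mathai \cite{Q,MQ}. The relation between forms twisted by $e^{-x\cdot y}$ and forms with supports is familiar from Dwork cohomology \cite{AS,DMSS}.

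\medskip
{\bf Conventions.} Complexes and dg categories are $\ZZ$-graded and $\C$-linear, and $|a|$ is the parity of $a$. Commutators and tensor products obey the Koszul sign rule. In particular, odd forms anticommute with odd constant matrices, and $\str(\omega T)=\omega\str T$ for a form $\omega$ and a constant matrix $T$.

\section{The higher residue pairing as a Gaussian integral}

\subsection{Forms with compact support}\label{compact}
Write $f=x_1f_1+\ldots+x_nf_n$ with holomorphic germs $f_i$. Choose a polydisc $X=\{|x_i|<r\}$ on which the $f_i$ are defined and $0$ is the only critical point of $f$. Let $\cO$ and $\Omega$ be the holomorphic functions and forms on $X$, let $\cA$ be the smooth forms, and let $\cA_c$ be those with compact support. Put $d_u=\bar\partial+u\partial$. For $\omega\in\Omega\uu$, define $\omega^\vee$ by multiplying the component in $u^k\Omega^p$ by $(-1)^{k+p}$.

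The construction in \cite[Section 2]{LLS} is as follows.\footnote{There it is written for polyvector fields and with the opposite sign of $f$. Contraction with $d\underline{x}$ translates polyvector fields into forms.} With respect to the differential $d_u-df$, the natural maps
\[
\cA_c\uu\longrightarrow\cA\uu\longleftarrow\Omega\uu\longrightarrow\widehat\Omega\uu
\]
are quasi-isomorphisms, so a cocycle $\omega$ in any of these complexes has a class $[\omega]\in\cH_f$. For cocycles $\omega_1\in\cA_c\uu$ and $\omega_2\in\Omega\uu$,
\begin{equation}\label{defK}
K_f([\omega_1],[\omega_2])=\kappa_n\,u^n\int_X\omega_1\wedge\omega_2^\vee,
\end{equation}
where the constant $\kappa_n$ depends only on $n$ and is fixed by (\ref{lead}).

Since $(ud+df)\omega^\vee=((ud-df)\omega)^\vee$, Stokes' theorem shows that the integral depends only on the two classes. In particular, the cocycles need not be of pure degree $n$. Note also that the class of a smooth cocycle depends only on its germ at $0$. Indeed, expanding at $0$ and setting $\bar x=d\bar x=0$ is a chain map $\cA\uu\to\widehat\Omega\uu$ which extends the last arrow above.

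\subsection{Gaussian forms}
Let $y_1,\ldots,y_n$ be coordinates on a second copy of $\C^n$, and write the holomorphic de Rham differential of $X\times\C^n$ as $d_x+d_y$. By {\it Gaussian forms} we mean the elements of
\[
\cG:=e^{-x\cdot y}\,\Omega[y_1,\ldots,y_n,dy_1,\ldots,dy_n],\qquad x\cdot y=\textstyle\sum x_iy_i.
\]
The restriction of $\gamma\in\cG$ to $X\times\{0\}$ is denoted by $\gamma|_0\in\Omega$. Define a functional $\Res:\cG\to\C$ to be zero on forms of degree less than $2n$ and, for $\phi\in\cO$ and a multi-index $k$, by
\begin{equation}\label{Res}
\Res\Big(\phi(x)\,y^ke^{-x\cdot y}\prod_{i=1}^n dy_i\wedge dx_i\Big):=(\partial_x^k\phi)(0).
\end{equation}
(For polynomial $\phi$ this is $(2\pi i)^{-n}$ times the integral over $\{y=\bar x\}\cong\C^n$.) We have
\begin{equation}\label{stokes}
\Res\cdot\, d_x=0,\qquad \Res\cdot\, d_y=0.
\end{equation}
Indeed, in each variable these are the identities $\partial^k(\partial\phi)(0)=(\partial^{k+1}\phi)(0)$ and $\partial^k(x\phi)(0)=k(\partial^{k-1}\phi)(0)$.

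\begin{proposition}\label{gauss}
Let $\gamma$ be a cocycle in $(\cG\uu,\,d_y+ud_x-df)$ and $\omega$ a cocycle in $(\Omega\uu,\,ud-df)$. Then
\[
K_f([\gamma|_0],[\omega])=(-1)^{\frac{n(n+1)}2}\,u^n\Res(\gamma\wedge\omega^\vee).
\]
\end{proposition}

\noindent{\bf Proof.} Choose a smooth compactly supported function $\chi$ on the disc of radius $r$ which equals $1$ near $0$. In one variable put
\[
\cL(y^ke^{-xy}):=\delta_{k0}\,\chi,\qquad \cL(y^ke^{-xy}dy):=-\frac{k!}{x^{k+1}}\,d_u\chi .
\]
(The coefficient is the Laplace transform of $y^k$.) These forms are smooth and have compact support. In $n$ variables $\cG$ is a free $\Omega$-module on the products $\gamma_1\wedge\ldots\wedge\gamma_n$, where $\gamma_i$ is one of the above monomials in $x_i,y_i$. Applying $\cL$ to each factor defines a degree-preserving $\Omega\uu$-linear map $\cL:\cG\uu\to\cA_c\uu$.

This map intertwines $d_y+ud_x$ with $d_u$. By the Leibniz rule it is enough to check this in one variable, where
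\begin{align*}
\cL(d_y+ud_x)(y^ke^{-xy})&=\cL\big((ky^{k-1}-xy^k)e^{-xy}dy-u\,dx\,y^{k+1}e^{-xy}\big)=\delta_{k0}\,d_u\chi,\\
\cL(d_y+ud_x)(y^ke^{-xy}dy)&=u\,\frac{(k+1)!}{x^{k+2}}\,dx\wedge d_u\chi=d_u\Big(-\frac{k!}{x^{k+1}}\,d_u\chi\Big).
\end{align*}
Being $\Omega$-linear, $\cL$ also commutes with $df\wedge$. So $\cL\gamma$ is a compactly supported cocycle. It coincides with $\gamma|_0$ near the origin, whence $[\cL\gamma]=[\gamma|_0]$.

By Stokes' theorem and Cauchy's formula,
\[
-\int\frac{k!\,\phi}{x^{k+1}}\,\bar\partial\chi\wedge dx=\oint\frac{k!\,\phi}{x^{k+1}}\,dx=2\pi i\,(\partial^k\phi)(0).
\]
Using this in each variable we get $\int_X\cL(\,\cdot\,)=(2\pi i)^n\Res(\,\cdot\,)$. Thus (\ref{defK}), applied to $\cL\gamma$ and $\omega$, gives the asserted formula with $(2\pi i)^n\kappa_n$ in place of the sign.

To find this constant, take $f=\frac12\sum x_i^2$, $\omega=d\underline{x}$ and
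\[
\gamma=e^{-x\cdot y-u\,y\cdot y/2}\,(dx_1+dy_1)\wedge\ldots\wedge(dx_n+dy_n).
\]
The differential multiplies $\gamma$ by $-\sum(x_i+uy_i)(dx_i+dy_i)$, so $\gamma$ is a cocycle. We have $\gamma|_0=d\underline{x}$ and $\Res(\gamma\wedge\omega^\vee)=(-1)^{n+n(n-1)/2}$. On the other hand, $K_f(d\underline{x},d\underline{x})=u^n+O(u^{n+1})$ by (\ref{lead}). Hence $(2\pi i)^n\kappa_n=(-1)^{n(n+1)/2}$. \hfill$\blacksquare$

\section{The Gaussian character}

\subsection{The cyclic complex}\label{cyclic}
Our signs are those of \cite{Shk}. Let $\cD$ be a dg category with differential $\delta$. The normalized Hochschild complex $\rC_*(\cD)$ is spanned by chains $a_0[a_1|\ldots|a_l]$ of cyclically composable morphisms; a chain is zero if an identity occurs inside the brackets. With $\epsilon_i=i+|a_0|+\ldots+|a_i|$,
\begin{align*}
b(a_0[a_1|\ldots|a_l])={}&\delta a_0[a_1|\ldots|a_l]-\sum_{i=1}^l(-1)^{\epsilon_{i-1}}a_0[\ldots|\delta a_i|\ldots]\\
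&+(-1)^{\epsilon_0}a_0a_1[a_2|\ldots|a_l]+\sum_{i=1}^{l-1}(-1)^{\epsilon_i}a_0[\ldots|a_ia_{i+1}|\ldots]\\
&-(-1)^{\epsilon_{l-1}(|a_l|+1)}a_la_0[a_1|\ldots|a_{l-1}],\\
B(a_0[a_1|\ldots|a_l])={}&\sum_{i=0}^l\pm1[a_i|\ldots|a_l|a_0|\ldots|a_{i-1}].
\end{align*}
For $l=0$ only the first term of $b$ is present. Here and below $\pm$ is the Koszul sign, an entry $a$ inside the brackets having parity $|a|+1$. By definition, $\HP_*(\cD)$ is the cohomology of $(\rC_*(\cD)\uu,\,b+uB)$.

The antilinear map $\HP_*(\cD)\to\HP_*(\cD^{\rm op})$ is $\beta\mapsto\Phi\beta^\star$, where $\star$ replaces $u$ by $-u$ and
\[
\Phi(c_0[c_1|\ldots|c_m])=\pm(-1)^mc_0[c_m|\ldots|c_1].
\]
The K\"unneth map for dg algebras is $\sh+u\Sh$ \cite[Section 4.3]{Lod}. Here
\[
\sh\big(a_0[a_1|\ldots|a_l]\otimes c_0[c_1|\ldots|c_m]\big)=\sum\pm(a_0\otimes c_0)[\ldots],
\]
the sum being over the shuffles of $a_1\otimes1,\ldots,a_l\otimes1$ with $1\otimes c_1,\ldots,1\otimes c_m$. About the cyclic shuffle map $\Sh$ we need to know only that its values are sums of chains $1[e_1|\ldots|e_k]$ with $k\geq2$.

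We use Morita invariance \cite{K1,K2} in the following form.
\begin{itemize}
\item[(M1)] A dg functor induces an isomorphism on $\HP_*$ if it is a quasi-isomorphism on morphism complexes and its image generates the target under shifts, cones and direct summands.
\item[(M2)] Two dg functors $\cD\to\Cfd$ related by a natural quasi-isomorphism induce the same map on $\HP_*$.
\end{itemize}
By (M2) and the naturality of $\Phi$ and of the K\"unneth map, a functor as in (M1) preserves the canonical pairings.

\subsection{Framed factorizations and their character}
Let $g\in\cO$; we will need $g=f$ and $g=0$. A {\it framed factorization} of $g$ consists of a finite-dimensional super vector space $V$, an odd $D\in\cO\otimes\End V$, and odd $\vartheta_1,\ldots,\vartheta_n\in\End V$ such that
\[
D^2=g,\qquad [D,\vartheta_i]=x_i,\qquad[\vartheta_i,\vartheta_j]=0.
\]
These form a dg category $\cF(g)$ with morphism complexes $\cO\otimes\Hom(V_1,V_2)$ and $\delta=[D,\,\cdot\,]$. Morphisms are not required to respect the $\vartheta_i$.

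On holomorphic $V$-valued forms on $X\times\C^n$ consider the operators
\[
\nabla:=d_x+\sum y_i\vartheta_i,\qquad Q:=d_y+D,\qquad F:=[\nabla,Q]=x\cdot y+dD+\sum dy_i\,\vartheta_i .
\]
We have $\nabla^2=0$ and $Q^2=g$, and therefore
\begin{equation}\label{bianchi}
[\nabla,F]=0,\qquad [Q,F]=[Q^2,\nabla]=-dg.
\end{equation}
Let $\Delta^l=\{t_i\geq0,\ t_0+\ldots+t_l=1\}$, with the measure $dt_1\cdots dt_l$. For cyclically composable matrices $Z_0,\ldots,Z_l$ with entries in $\Omega[y,dy]$ put
\[
\langle Z_0,\ldots,Z_l\rangle:=\int_{\Delta^l}\str\big(Z_0e^{-t_0F}Z_1e^{-t_1F}\cdots Z_le^{-t_lF}\big),
\]
each $F$ being that of the appropriate object. This is a Gaussian form, because $F-x\cdot y$ is nilpotent and $\sum t_i=1$. Writing $a':=[\nabla,a]$, we define
\[
\cJ:\rC_*(\cF(g))\to\cG,\qquad \cJ(a_0[a_1|\ldots|a_l]):=\langle a_0,a_1',\ldots,a_l'\rangle .
\]
It is well defined on normalized chains since $1'=0$.

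\begin{proposition}\label{chain}
$\cJ\cdot B=d_x\cdot\cJ$ and $\cJ\cdot b=(d_y-dg)\cdot\cJ$.
\end{proposition}

\noindent{\bf Proof.} The supertrace vanishes on commutators of matrices of forms, so $d_x\str Z=\str[\nabla,Z]$ and $d_y\str Z=\str[Q,Z]$. By (\ref{bianchi}), $[\nabla,e^{-tF}]=0$ and $[Q,e^{-tF}]=t\,dg\,e^{-tF}$. Since $\sum t_i=1$, the Leibniz rule gives
\begin{align}
d_x\langle Z_0,\ldots,Z_l\rangle&=\sum_i(-1)^{|Z_0|+\ldots+|Z_{i-1}|}\langle Z_0,\ldots,[\nabla,Z_i],\ldots,Z_l\rangle,\label{dx}\\
(d_y-dg)\langle Z_0,\ldots,Z_l\rangle&=\sum_i(-1)^{|Z_0|+\ldots+|Z_{i-1}|}\langle Z_0,\ldots,[Q,Z_i],\ldots,Z_l\rangle.\label{dy}
\end{align}

Let $\alpha=a_0[a_1|\ldots|a_l]$. Inserting the entry $1$ after $Z_i$ amounts to multiplying the integrand by $t_i$. Hence, by the cyclicity of $\str$,
\[
\cJ(B\alpha)=\sum_{i=0}^l\langle a_0',\ldots,a_i',1,a_{i+1}',\ldots,a_l'\rangle=\langle a_0',\ldots,a_l'\rangle .
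\]
This equals $d_x\cJ(\alpha)$ by (\ref{dx}), as $[\nabla,a']=0$.

For the second identity, substitute $[Q,a_0]=\delta a_0$ and $[Q,a_i']=[F,a_i]-(\delta a_i)'$ in (\ref{dy}). The terms containing $\delta$ give $\cJ$ of the first line of $b\alpha$. The remaining terms are
\[
\sum_{i=1}^l(-1)^{\epsilon_{i-1}}\langle a_0,a_1',\ldots,[F,a_i],\ldots,a_l'\rangle .
\]
Now $\int_0^te^{-sF}[F,a]e^{-(t-s)F}ds=ae^{-tF}-e^{-tF}a$. So the $i$-th bracket is the bracket in which $a_i$ is multiplied into the preceding entry, minus the one in which it is multiplied into the following entry; for $i=l$ the latter means moving $a_l$ to the front under $\str$. For $1\leq i<l$, neighbouring contributions combine by
\[
-(-1)^{\epsilon_{i-1}}a_ia_{i+1}'+(-1)^{\epsilon_i}a_i'a_{i+1}=(-1)^{\epsilon_i}(a_ia_{i+1})'.
\]
The two extreme contributions are
\[
(-1)^{\epsilon_0}\langle a_0a_1,a_2',\ldots,a_l'\rangle\quad\text{and}\quad-(-1)^{\epsilon_{l-1}(|a_l|+1)}\langle a_la_0,a_1',\ldots,a_{l-1}'\rangle .
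\]
Together these give $\cJ$ of the last two lines of $b\alpha$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{main}}

\subsection{The Koszul factorization and the isomorphism $I_f$}\label{setup}
Let $P$ be the exterior algebra on odd generators $\theta_1,\ldots,\theta_n$, and let $\theta_i^*=\partial/\partial\theta_i$. We need three framed factorizations.
\begin{itemize}
\item $E\in\cF(f)$ has $V=P$, $D=D_f:=\sum(x_i\theta_i^*+f_i\theta_i)$ and $\vartheta_i=\theta_i$. Let $A=\cO\otimes\End P$ be its dg algebra of endomorphisms.
\item $E_0\in\cF(0)$ is the Koszul complex: $V=P$, $D=\sum x_i\theta_i^*$ and $\vartheta_i=\theta_i$. Let $\Lambda\subset\End E_0$ be the exterior algebra over $\C$ generated by the closed elements $\theta_i^*$.
\item $M\in\cF(0)$ is $A$ regarded as a complex: $V=\End P$, $D=L_{D_f}-R_{D_f}$ and $\vartheta_i=L_{\theta_i}$. Here $L_av=av$ and $R_av=(-1)^{|a||v|}va$.
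\end{itemize}
Put $A_f=\C\xx\otimes_\cO A$; this is the endomorphism algebra of $E$ in $\MF$.

\begin{lemma}\label{koszul}
As a complex of $\cO$-modules, $M$ is a finite direct sum of copies of $E_0$ and of its shift. The inclusions $\C\cdot1\subset E_0$, $\Lambda\subset\End E_0$ and $A\subset A_f$ are quasi-isomorphisms.
\end{lemma}

\noindent{\bf Proof.} The ordered monomials $\theta_I\theta_J^*$ form an $\cO$-basis of $A$, and $\delta\theta_i=x_i$ and $\delta\theta_i^*=f_i$ are central. Hence $\theta_I\theta^*_J\mapsto\theta_I\psi_J$ is an isomorphism of complexes from $A$ to the exterior algebra $\cO[\theta,\psi]$ with $\delta\theta_i=x_i$, $\delta\psi_i=f_i$. Since $f_i(0)=\partial_if(0)=0$, we can write $f_i=\sum_jf_{ij}x_j$. The new generators $\tilde\psi_i=\psi_i-\sum_jf_{ij}\theta_j$ are closed, so $M\cong E_0\otimes\C[\tilde\psi]$. The same argument with all $f_i=0$ gives $\End E_0\cong E_0\otimes\Lambda$, the subalgebra $\Lambda$ corresponding to $1\otimes\Lambda$. All three quasi-isomorphisms now follow from the fact that $x_1,\ldots,x_n$ is a regular sequence with quotient $\C$, both in $\cO$ and in $\C\xx$. \hfill$\blacksquare$

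\medskip

By Dyckerhoff's theorem \cite{Dyck}, the inclusion $A_f\to\MF$ satisfies the hypotheses of (M1). The map $I_f$ is defined on $\rC_*(A_f)$ by Segal's formula
\begin{multline}\label{segal}
\cI(a_0[a_1|\ldots|a_l])=\sum_{k_0,\ldots,k_l\geq0}\frac{(-1)^{k_0+\ldots+k_l}}{(l+k_0+\ldots+k_l)!}\\
\times\str\big(a_0(dD_f)^{k_0}da_1(dD_f)^{k_1}\cdots da_l(dD_f)^{k_l}\big).
\end{multline}
This is the composition $\varepsilon\cdot\str\cdot\exp(-b(D_f))$ of \cite[Section 4.1]{Shk} written out.\footnote{The sign $(-1)^{\sum_{i\ \rm odd}|T_i|}$ in the map $\str$ of {\it loc.\ cit.}\ is the Koszul sign for moving the constant matrices $T_i$ to the right of the one-forms.} By Lemma \ref{koszul}, $A\to\MF$ also satisfies the hypotheses of (M1). So we may compute both $I_f$ and the canonical pairing on cycles in $\rC_*(A)\uu$.

For the object $E$, the restrictions of $F$ and $a'$ to $X\times\{0\}$ are $dD_f$ and $da$. Expanding the exponentials and using $\int_{\Delta^l}\prod t_i^{k_i}/k_i!=1/(l+\sum k_i)!$, we see from (\ref{segal}) that
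\begin{equation}\label{restr}
\cJ(\alpha)|_0=\cI(\alpha),\qquad\alpha\in\rC_*(A).
\end{equation}

Let $\cP\subset\cF(0)$ be the full subcategory with the two objects $E_0$ and $M$. By the lemma, passing to the underlying complexes is a dg functor $\cP\to\Cfd$. Denote the induced map by $\Tr:\HP_*(\cP)\to\C\uu$. The functor $\Hom$ of $A$ factors through
\[
\rho:A\otimes A^{\rm op}\to\End_\cP M,\qquad a\otimes c\mapsto L_aR_c.
\]
Therefore, for cycles $\alpha,\beta\in\rC_*(A)\uu$, the definition (\ref{can}) reads
\begin{equation}\label{canA}
K_\MF(\alpha,\beta)=\Tr\big(\rho\,(\sh+u\Sh)(\alpha\otimes\Phi\beta^\star)\big).
\end{equation}

\subsection{The trace and the product}
By Proposition \ref{chain} for $g=0$ and by (\ref{stokes}), the functional $\Res\cdot\,\cJ$ descends to $\HP_*(\cP)$.

\begin{proposition}\label{trace}
$\Tr=\Res\cdot\,\cJ$ on $\HP_*(\cP)$.
\end{proposition}

\noindent{\bf Proof.} By Lemma \ref{koszul} and (M1), $\HP_*(\Lambda)\to\HP_*(\cP)$ is an isomorphism. The quasi-isomorphism $\C\cdot1\subset E_0$ is $\Lambda$-linear, with $\Lambda$ acting on $\C$ through the augmentation. By (M2), $\Tr$ is therefore induced on $\HP_*(\Lambda)$ by the augmentation. On chains, this sends $a_0[a_1|\ldots|a_l]$ to zero if $l>0$, and to the constant term of $a_0$ if $l=0$. We claim that $\Res\cdot\,\cJ$ is the same functional on $\rC_*(\Lambda)$.

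For the object $E_0$ and for $a\in\Lambda$ we have
\[
F=x\cdot y+\sum N_i,\qquad N_i:=dx_i\,\theta_i^*+dy_i\,\theta_i,\qquad a'=\sum y_i[\theta_i,a].
\]
So the coefficients of $e^{x\cdot y}\cJ(a_0[a_1|\ldots|a_l])$ are independent of $x$ and homogeneous of degree $l$ in $y$. By (\ref{Res}), $\Res\cdot\,\cJ$ vanishes if $l>0$.

Let $l=0$. The $N_i$ commute, and $N_i^2=dy_i\wedge dx_i\,(\theta_i^*\theta_i-\theta_i\theta_i^*)$. The component of degree $2n$ of $e^{-\sum N_i}$ is thus
\[
\prod_i\tfrac12N_i^2=2^{-n}\,\sigma\prod_i dy_i\wedge dx_i,
\]
where $\sigma$ is the parity operator of $P$. Hence $\Res\cJ(a_0)=2^{-n}\str(a_0\sigma)$, which is $2^{-n}$ times the ordinary trace of $a_0$ on $P$. This is the constant term of $a_0$, because the rest of $a_0$ is nilpotent and $\dim P=2^n$. \hfill$\blacksquare$

\begin{proposition}\label{product}
For $\alpha,\beta\in\rC_*(A)\uu$,
\[
\cJ\big(\rho\,\sh(\alpha\otimes\Phi\beta^\star)\big)=\cJ(\alpha)\wedge\cI(\beta)^\vee,\qquad
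\Res\cJ\big(\rho\,\Sh(\alpha\otimes\Phi\beta^\star)\big)=0.
\]
\end{proposition}

\noindent{\bf Proof.} By (\ref{dx}), $\cJ(1[e_1|\ldots|e_k])=d_x\langle1,e_1,e_2',\ldots,e_k'\rangle$ for $k\geq1$. Together with (\ref{stokes}), this proves the second equality.

For the first one we may take $\alpha=a_0[a_1|\ldots|a_l]$ and $\beta=c_0[c_1|\ldots|c_m]$. Extend $L$ and $R$ to matrices of forms by $L_{\omega T}=\omega L_T$ and $R_{\omega T}=\omega R_T$. Then
\begin{equation}\label{LR}
\begin{gathered}
L_YL_Z=L_{YZ},\qquad R_YR_Z=(-1)^{|Y||Z|}R_{ZY},\qquad[L_Y,R_Z]=0,\\
\str(L_YR_Z)=\str Y\wedge\str Z,
\end{gathered}
\end{equation}
where the last identity is checked in the basis of matrix units. Let $F$ refer to the object $E$ and $F_M$ to the object $M$. The definitions give
\[
F_M=L_F-R_{dD_f},\qquad(L_a)'=L_{a'},\qquad(R_c)'=R_{dc}.
\]
In particular, $e^{-tF_M}=L_{\exp(-tF)}R_{\exp(t\,dD_f)}$. For $t\in\Delta^l$ and $s\in\Delta^m$ put $W_j=\exp(s_j\,dD_f)$ and
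\[
Y=a_0e^{-t_0F}a_1'e^{-t_1F}\cdots a_l'e^{-t_lF},\qquad Z=W_0\,dc_1\,W_1\cdots dc_m\,W_m .
\]

A point of $\Delta^l$ is a subdivision of $[0,1]$ by $l$ points. Superimposing two subdivisions decomposes $\Delta^l\times\Delta^m$, up to measure zero, into copies of $\Delta^{l+m}$ indexed by the shuffles. In the term of $\cJ(\rho\,\sh(\alpha\otimes\Phi\beta))$ that belongs to a given shuffle, move all the $L$'s to the left of all the $R$'s. This cancels the sign in $\sh$. Summing over the shuffles, and numbering the $s_j$ backwards, we obtain
\[
\cJ\big(\rho\,\sh(\alpha\otimes\Phi\beta)\big)=\pm(-1)^m\int_{\Delta^l\times\Delta^m}\str\big(L_Y\,R_{c_0}\,R_{W_m}R_{dc_m}\cdots R_{W_1}R_{dc_1}R_{W_0}\big),
\]
where $\pm$ is the Koszul sign in $\Phi\beta$. By (\ref{LR}), the product that follows $R_{c_0}$ equals $\pm R_Z$ with the same sign, and $\str(L_YR_{c_0}R_Z)=\str Y\wedge\str(c_0Z)$. The right-hand side is therefore
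\[
\cJ(\alpha)\wedge(-1)^m\int_{\Delta^m}\str\big(c_0\,e^{s_0\,dD_f}dc_1\cdots dc_m\,e^{s_m\,dD_f}\big).
\]
By (\ref{restr}), the second factor is $\cI(\beta)$ with every $d$ replaced by $-d$, that is, $\cI(\beta)^\vee$. \hfill$\blacksquare$

\subsection{End of the proof}
Let $\alpha,\beta\in\rC_*(A)\uu$ be cycles. Formula (\ref{canA}) and Propositions \ref{trace} and \ref{product} give
\[
K_\MF(\alpha,\beta)=\Res\big(\cJ(\alpha)\wedge\cI(\beta)^\vee\big).
\]
By Proposition \ref{chain} for $g=f$, the forms $\cJ(\alpha)$ and $\cJ(\beta)$ are cocycles for $d_y+ud_x-df$. By (\ref{restr}), they restrict to the cocycles $\cI(\alpha)$ and $\cI(\beta)$. Proposition \ref{gauss}, applied to $\gamma=\cJ(\alpha)$ and $\omega=\cI(\beta)$, gives
\[
K_f(I_f\alpha,\,I_f\beta)=(-1)^{\frac{n(n+1)}2}\,u^n\Res\big(\cJ(\alpha)\wedge\cI(\beta)^\vee\big).
\]
These two formulas prove Theorem \ref{main}. \hfill$\blacksquare$

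\begin{thebibliography}{99}

\bibitem{AS} A.~Adolphson, S.~Sperber, {\it Dwork cohomology, de Rham cohomology, and hypergeometric functions}, Amer. J. Math. {\bf 122} (2000); arXiv:math/9910009.

\bibitem{BW} M.~K.~Brown, M.~E.~Walker, {\it A proof of a conjecture of Shklyarov}, J. Noncommut. Geom. {\bf 16} (2022); arXiv:1909.04088.

\bibitem{CKK} K.~Chung, B.~Kim, T.~Kim, {\it A chain-level HKR-type map and a Chern character formula}, arXiv:2109.14372.

\bibitem{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah, M.~Saito, {\it Dwork cohomology and algebraic $\mathcal D$-modules}, Math. Ann. {\bf 318} (2000); arXiv:math/9906078.

\bibitem{Dyck} T.~Dyckerhoff, {\it Compact generators in categories of matrix factorizations}, Duke Math. J. {\bf 159} (2011), 223--274.

\bibitem{GS} E.~Getzler, A.~Szenes, {\it On the Chern character of a theta-summable Fredholm module}, J. Funct. Anal. {\bf 84} (1989), 343--357.

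\bibitem{JLO} A.~Jaffe, A.~Lesniewski, K.~Osterwalder, {\it Quantum $K$-theory I. The Chern character}, Comm. Math. Phys. {\bf 118} (1988), 1--14.

\bibitem{K1} B.~Keller, {\it Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra {\bf 123} (1998), 223--273.

\bibitem{K2} B.~Keller, {\it On differential graded categories}, Proc. ICM Madrid 2006, Vol.~II, 151--190.

\bibitem{KK1} H.~Kim, T.~Kim, {\it Canonical pairing and Hirzebruch--Riemann--Roch formula for matrix factorizations}, arXiv:2304.11675.

\bibitem{KK2} H.~Kim, T.~Kim, {\it Higher residues and canonical pairing on the twisted de Rham cohomology}, arXiv:2304.11678.

\bibitem{LLS} C.~Li, S.~Li, K.~Saito, {\it Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem{Lod} J.-L.~Loday, {\it Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{MQ} V.~Mathai, D.~Quillen, {\it Superconnections, Thom classes, and equivariant differential forms}, Topology {\bf 25} (1986), 85--110.

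\bibitem{PV} A.~Polishchuk, A.~Vaintrob, {\it Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. {\bf 161} (2012), 1863--1926.

\bibitem{Q} D.~Quillen, {\it Superconnections and the Chern character}, Topology {\bf 24} (1985), 89--95.

\bibitem{Sa} K.~Saito, {\it The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points}, Proc. Sympos. Pure Math. {\bf 40}, Part 2 (1983), 441--463.

\bibitem{MSa} M.~Saito, {\it On the structure of Brieskorn lattice}, Ann. Inst. Fourier {\bf 39} (1989), 27--72.

\bibitem{Seg} E.~Segal, {\it The closed state space of affine Landau--Ginzburg B-models}, J. Noncommut. Geom. {\bf 7} (2013), 857--883.

\bibitem{Shk} D.~Shklyarov, {\it Matrix factorizations and higher residue pairings}, Adv. Math. {\bf 292} (2016), 181--209; arXiv:1306.4878.

\bibitem{Shk2} D.~Shklyarov, {\it Non-commutative Hodge structures: towards matching categorical and geometric examples}, Trans. Amer. Math. Soc. {\bf 366} (2014), 2923--2974.

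\bibitem{U} O.~Uuye, {\it Multiplicativity of the JLO-character}, J. Noncommut. Geom. {\bf 5} (2011).

\end{thebibliography}

\end{document}
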